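\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{enumerate}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\N}{\ensuremath{\mathbb{N}}}
\newcommand{\jj}{\mathbf{j}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title{Courant-sharp Robin eigenvalues for the square:\\ a short proof by transplantation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gittins and Helffer proved that, when the Robin parameter $h$ is large enough, the only Courant-sharp Robin eigenvalues of a square are the first, the second and the fourth. We give a short proof of this theorem, with the explicit threshold $h\geq 42$ for the square of side $\pi$.

A change of variables sends all the nodal domains of a Robin eigenfunction into a slightly larger square, where the ordinary Faber--Krahn inequality applies to each of them. The same lemma gives their $h$-independent bound for the labelling of a Courant-sharp eigenvalue.
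\end{abstract}

\paragraph{MSC classification (2010):} 35P99, 58J50.

\tableofcontents

\section{Introduction.}

Let $I=(-\frac\pi2,\frac\pi2)$, $S=I^2$ and $h\geq 0$. We denote by $\lambda_{1,h}\leq\lambda_{2,h}\leq\cdots$ the eigenvalues, repeated according to multiplicity, of the Robin problem
$$
-\Delta u=\lambda u \ \text{ in } S\,,\qquad \partial_\nu u+h\,u=0 \ \text{ on }\partial S\,,
$$
where $\partial_\nu$ is the exterior normal derivative. The value $h=0$ gives the Neumann problem. The Dirichlet eigenvalues, which correspond to $h=+\infty$, are denoted by $\lambda_k^D$. The minimax principle gives $\lambda_{k,h}\leq\lambda_k^D$.

The nodal domains of a real eigenfunction $u$ are the connected components of $\{z\in S: u(z)\neq0\}$, and we write $\mu(u)$ for their number. Courant's theorem says that $\mu(u)\leq k$ when $u$ is associated with $\lambda_{k,h}$. If equality holds for some such $u$, then $\lambda_{k,h}$ is called Courant-sharp. For the Dirichlet problem this happens exactly for $k=1,2,4$ (Pleijel \cite{Pl}, B\'erard--Helffer \cite{BH}), and for the Neumann problem exactly for $k=1,2,4,5,9$ (Helffer--Persson Sundqvist \cite{HPS}).

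The intermediate values of $h$ were studied by Gittins and Helffer \cite{GH1,GH2}. We give new proofs of the two main theorems of \cite{GH1}. The first one was obtained there with $520$ in place of $500$.

\begin{thm}\label{thm:uniform}
For $h\geq0$ and $k\geq 500$, the eigenvalue $\lambda_{k,h}$ is not Courant-sharp.
\end{thm}

The second one, which is our main concern, was obtained there for $h$ larger than an unspecified constant.

\begin{thm}\label{thm:large}
Let $h\geq 42$. Then $\lambda_{k,h}$ is Courant-sharp if and only if $k\in\{1,2,4\}$, exactly as in the Dirichlet case.
\end{thm}

We know of no earlier explicit threshold. We do not claim that $42$ is optimal, but some restriction is needed: by \cite{GH1}, $\lambda_{9,h}$ is Courant-sharp for $h\leq h_9^*\approx1.7$.\\

The obstacle to using Pleijel's method is that $u$ does not vanish on $\partial S$, so that the Faber--Krahn inequality does not apply to the nodal domains adjacent to the boundary. In \cite{GH1}, these domains are first counted by means of Sturm's theorem, which bounds $k$. They are then treated with the Bossel--Daners inequality, which requires a discussion of their regularity and a lower bound for their area. Finally, the case $k=5$ is settled by a perturbation argument based on the local structure of nodal sets. A separate treatment of the boundary nodal domains is also the basis of the extensions of Pleijel's theorem in \cite{Le,HS,GHLS}.

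Here all the nodal domains are treated in the same way. The Robin ground state of $S$ is the restriction of the Dirichlet ground state of a larger square. We map the larger square onto $S$ by a contraction that matches the two ground state densities, and we obtain, for every $h>0$ and every eigenpair $(\lambda,u)$,
\begin{equation}\label{eq:main}
\mu(u)\leq\frac{2\pi}{\jj^2}\,\frac{\lambda}{\lambda_{1,h}}\,,
\end{equation}
where $\jj=2.4048\ldots$ is the first positive zero of the Bessel function $J_0$. Since $\lambda_1^D=2$, this is Pleijel's inequality when $h=+\infty$. For $h\geq42$, it leaves the same three cases $k=5,7,9$ as in \cite{Pl}, and these are excluded by hand. No limit in $h$ is taken and no regularity of nodal sets is needed. Apart from standard facts on Sobolev spaces and eigenvalues, the only result that we quote is the classical Faber--Krahn inequality.\\

Several of the ideas come from earlier work. The overall scheme is Pleijel's, and the ground state representation \eqref{eq:gs} is classical. That a measure-transporting contraction yields a comparison of weighted spectra is the contraction principle of E.~Milman \cite{Mi}. The closest construction that we know is due to Sundqvist \cite{Su}, who combines the ground state representation with a monotone change of one variable in order to transplant partitions from the disc to the sphere. The parity argument for $k=7,9$ is the one used in \cite{BH,GH1}. The Wronskian computation in Section~\ref{s5} appears in \cite{GH1}, and it was shown in \cite{GH2} that $\lambda_{5,h}$ is not Courant-sharp for any $h>0$. All of this is proved below in the form that we need.

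In Section~\ref{s2}, we collect the explicit formulas. Section~\ref{s3} contains the transplantation lemma and the proof of Theorem~\ref{thm:uniform}. Theorem~\ref{thm:large} is proved in Sections~\ref{s4} and~\ref{s5}, which do not use Theorem~\ref{thm:uniform}.

\section{Formulas for the eigenvalues and eigenfunctions.}\label{s2}

\subsection{The Robin problem.}

Let $0<h<+\infty$ and $a>0$. A solution of $-u''=a^2u$ that satisfies the Robin condition at $-\frac\pi2$ is a multiple of $\sin(a(x+\frac\pi2)+\theta)$, with $\theta=\arctan(a/h)$. This function satisfies the Robin condition at $\frac\pi2$ if and only if $\sin(a\pi+2\theta)=0$. Hence the Robin eigenvalues of $I$ are the numbers $a_p^2$, $p\in\N=\{0,1,\dots\}$, where $a_p\in(p,p+1)$ is determined by
\begin{equation}\label{eq:ap}
a_p+\frac2\pi\,\theta_p=p+1\,,\qquad \theta_p=\arctan\frac{a_p}{h}\,.
\end{equation}
The eigenfunctions are $u_p(x)=\cos(a_px)$ for $p$ even, and $u_p(x)=\sin(a_px)$ for $p$ odd. In particular, $a_0\tan(a_0\pi/2)=h$. As $\theta_p\leq a_p/h$, we have
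\begin{equation}\label{eq:sigma}
\frac{p+1}{\sigma}\leq a_p\leq p+1\,,\qquad\text{where }\ \sigma:=1+\frac{2}{\pi h}\,.
\end{equation}

The products $u_{p,q}(x,y)=u_p(x)u_q(y)$ form an orthogonal basis of Robin eigenfunctions of $S$, with eigenvalues $a_p^2+a_q^2$. Thus $\lambda_{1,h}=2a_0^2$, and every eigenfunction is smooth on $\overline S$. The last two statements remain true for $h=0$, with $a_p=p$.

\subsection{The Dirichlet problem.}

The Dirichlet eigenvalues are the numbers $\Lambda_{p,q}=(p+1)^2+(q+1)^2$, $p,q\in\N$. They satisfy
\begin{equation}\label{eq:weyl}
\sqrt{\lambda_k^D}\leq 2\sqrt{k/\pi}+\sqrt2\,.
\end{equation}
Indeed, let $r=2\sqrt{k/\pi}$. The unit squares $[p,p+1]\times[q,q+1]$ with $p^2+q^2\leq r^2$ cover a quarter of a disc of radius $r$, whose area is $k$. So there are at least $k$ such pairs $(p,q)$, and each of them has $\sqrt{\Lambda_{p,q}}\leq r+\sqrt2$.

\section{Upper bound for the number of nodal domains.}\label{s3}

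\subsection{The transplantation lemma.}

We use the Faber--Krahn inequality in the following form (see \cite[Chapter~3]{He}). If $\omega\subset\R^2$ is any bounded open set, of area $A(\omega)$, then
\begin{equation}\label{eq:FK}
\pi\jj^2\int_\omega F^2\leq A(\omega)\int_\omega|\nabla F|^2\qquad\text{for all }F\in H_0^1(\omega)\,.
\end{equation}
Numerically, $\pi/\jj^2<0.5433$.

Next, let $R$ be a square, let $W\in C^{1,1}(\overline R)$, and let $f$ be Lipschitz on $\overline R$. Integrating $|\nabla(Wf)|^2=W^2|\nabla f|^2+\nabla W\cdot\nabla(Wf^2)$ by parts gives the ground state representation
\begin{equation}\label{eq:gs}
\int_R|\nabla(Wf)|^2=\int_RW^2|\nabla f|^2-\int_R(W\Delta W)f^2+\int_{\partial R}(W\partial_\nu W)f^2\,.
\end{equation}

\begin{lem}\label{lem:T}
Let $0\leq h<+\infty$, and let $a\in[0,1)$ satisfy $a\tan(a\pi/2)\leq h$. Let $J$ be an open interval of finite length $|J|$, and suppose that $b\geq0$, $w\in C^{1,1}(\overline J)$ and $\phi\in C^1(\overline J)$ are such that
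\begin{enumerate}[(i)]
\item $w>0$ in $J$, $w=0$ on $\partial J$, and $-w''\leq b^2w$ almost everywhere;
\item $\phi(J)=I$, $\ \cos^2(a\phi)\,\phi'=w^2$, and $\phi'\leq1$.
\end{enumerate}
Then every $h$-Robin eigenfunction $u$ of $S$, with eigenvalue $\lambda$, satisfies
$$
\pi\jj^2\,\mu(u)\leq|J|^2\,(\lambda-2a^2+2b^2)\,.
$$
\end{lem}

\begin{proof}
Let $\omega$ be a nodal domain of $u$, and let $u_\omega$ be equal to $u$ in $\omega$ and to $0$ in $S\setminus\omega$. A segment from $\omega$ to $S\setminus\omega$ contains a zero of $u$, so $u_\omega$ is Lipschitz, and we extend it to $\overline S$ by continuity. We have $u\,u_\omega=u_\omega^2$ on $\overline S$, and $\nabla u\cdot\nabla u_\omega=|\nabla u_\omega|^2$ almost everywhere. Green's formula therefore gives
\begin{equation}\label{eq:green}
\int_S|\nabla u_\omega|^2+h\int_{\partial S}u_\omega^2=\lambda\int_Su_\omega^2\,.
\end{equation}
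The function $\Psi(x,y)=\cos(ax)\cos(ay)$ is positive on $\overline S$. It satisfies $-\Delta\Psi=2a^2\Psi$ in $S$, and $\partial_\nu\Psi=-a\tan(a\pi/2)\Psi\geq-h\Psi$ on $\partial S$. Setting $f=u_\omega/\Psi$ and applying \eqref{eq:gs} to $\Psi f$, we deduce from \eqref{eq:green} that
\begin{equation}\label{eq:weighted}
\int_S\Psi^2|\nabla f|^2\leq(\lambda-2a^2)\int_S\Psi^2f^2\,.
\end{equation}

We now define, on the square $J^2$,
$$
T(s,t)=(\phi(s),\phi(t))\,,\qquad W(s,t)=w(s)w(t)\,,\qquad F=W\cdot(f\circ T)\,.
$$
By (ii), $T$ is a $C^1$ diffeomorphism from $J^2$ onto $S$, it takes the measure $W^2\,ds\,dt$ to $\Psi^2\,dx\,dy$, and $|\nabla(f\circ T)|\leq|\nabla f|\circ T$ almost everywhere. Hence
$$
\int_{J^2}F^2=\int_S\Psi^2f^2\,,\qquad \int_{J^2}W^2|\nabla(f\circ T)|^2\leq\int_S\Psi^2|\nabla f|^2\,.
$$
By (i), $W$ vanishes on $\partial(J^2)$ and $-W\Delta W\leq2b^2W^2$. So \eqref{eq:gs} and \eqref{eq:weighted} give
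$$
\int_{J^2}|\nabla F|^2\leq(\lambda-2a^2+2b^2)\int_{J^2}F^2\,.
$$
The function $F$ is Lipschitz on $\overline J^{\,2}$, and it is non-zero exactly on the open set $T^{-1}(\omega)\subset J^2$. Thus $F\in H_0^1(T^{-1}(\omega))$, and \eqref{eq:FK} yields
$$
\pi\jj^2\leq A(T^{-1}(\omega))\,(\lambda-2a^2+2b^2)\,.
$$
As $\omega$ runs over the nodal domains, the sets $T^{-1}(\omega)$ are disjoint subsets of $J^2$. Summing these inequalities proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uniform}.}

We take $a=0$, $b=6$, $J=(-\frac{13\pi}{24},\frac{13\pi}{24})$, and
$$
w(s)=\cos\Big(6\max\big\{|s|-\tfrac{11\pi}{24},\,0\big\}\Big)\,,\qquad\phi(s)=\int_0^sw^2\,.
$$
Then (i) and (ii) hold, because $\phi$ is odd and $\phi(\frac{13\pi}{24})=\frac{11\pi}{24}+\frac{\pi}{24}=\frac\pi2$. For any $h\geq0$, Lemma~\ref{lem:T} gives
$$
\mu(u)\leq\frac{\pi}{\jj^2}\Big(\frac{13}{12}\Big)^2(\lambda+72)<0.638\,(\lambda+72)\,.
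$$
If $\lambda=\lambda_{k,h}$ with $k\geq500$, then by \eqref{eq:weyl},
$$
\frac{\lambda+72}{k}\leq\frac4\pi+4\sqrt{\frac{2}{\pi k}}+\frac{74}{k}<1.565\,.
$$
Since $0.638\times1.565<1$, we obtain $\mu(u)<k$. \qed

\section{Analysis for $h$ large.}\label{s4}

\subsection{Pleijel's inequality for the Robin problem.}

\begin{prop}\label{prop:P}
Let $0<h<+\infty$. Every Robin eigenpair $(\lambda,u)$ of $S$ satisfies \eqref{eq:main}, that is,
$$
\mu(u)\leq\frac{\pi}{\jj^2}\,\frac{\lambda}{a_0^2}\,.
$$
\end{prop}

\begin{proof}
We take $a=b=a_0$ and $J=(-\frac{\pi}{2a},\frac{\pi}{2a})$, so that $\overline I\subset J$. The function $M(s)=\int_0^s\cos^2(ar)\,dr$ is odd and strictly increasing, and $M'>0$ on $\overline I$. Let $\kappa=M(\frac\pi2)/M(\frac\pi{2a})\in(0,1)$, and define $w$ and $\phi$ on $\overline J$ by
$$
w(s)=\sqrt\kappa\,\cos(as)\,,\qquad M(\phi(s))=\kappa\,M(s)\,.
$$
Condition (i) is clear. By the choice of $\kappa$, we have $\phi(J)=I$. Moreover, $\phi\in C^1(\overline J)$, and differentiation gives $\cos^2(a\phi)\,\phi'=w^2$. Finally, $\kappa<1$ implies that $|a\phi(s)|\leq|as|\leq\frac\pi2$, so
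$$
\phi'(s)=\kappa\,\frac{\cos^2(as)}{\cos^2(a\phi(s))}\leq\kappa<1\,.
$$
We conclude by Lemma~\ref{lem:T}, with $|J|=\pi/a_0$.
\end{proof}

\subsection{Reduction to $k=1,2,4,5,7,9$.}

For the rest of this section, $h\geq42$, so that $\sigma^2<1.0306$. Let $u$ be an eigenfunction associated with $\lambda_{k,h}$. Proposition~\ref{prop:P} and \eqref{eq:sigma} give
\begin{equation}\label{eq:056}
\mu(u)\leq 0.5433\times1.0306\;\lambda_{k,h}<\frac{14}{25}\,\lambda_k^D\,.
\end{equation}
On the other hand,
\begin{equation}\label{eq:ratio}
\lambda_k^D\leq\frac{25}{14}\,k\qquad\text{for all }k\notin\{1,2,4,5,7,9\}\,.
\end{equation}
For $k\leq47$, this is read from the table in Appendix~\ref{sA}. For $k\geq48$, \eqref{eq:weyl} gives
$$
\frac{\lambda_k^D}{k}\leq\Big(\frac{2}{\sqrt\pi}+\frac1{\sqrt{24}}\Big)^2<\frac{16}{9}<\frac{25}{14}\,.
$$
By \eqref{eq:056} and \eqref{eq:ratio}, $\mu(u)<k$ unless $k\in\{1,2,4,5,7,9\}$.

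\subsection{The cases $k=1,2,4,7,9$.}

Suppose that $\Lambda_{p,q}\leq17$ and $\Lambda_{p',q'}>\Lambda_{p,q}$. These numbers are integers, so $\Lambda_{p',q'}\geq\frac{18}{17}\Lambda_{p,q}>\sigma^2\Lambda_{p,q}$. By \eqref{eq:sigma}, it follows that $a_{p'}^2+a_{q'}^2>a_p^2+a_q^2$. Hence the first ten Robin eigenvalues are ordered as in the Dirichlet case, and their eigenspaces have the following bases.
$$
\begin{array}{c|cccccc}
k&1&2,3&4&5,6&7,8&9,10\\ \hline
\text{basis}&u_{0,0}&u_{1,0},\,u_{0,1}&u_{1,1}&u_{2,0},\,u_{0,2}&u_{2,1},\,u_{1,2}&u_{3,0},\,u_{0,3}
\end{array}
$$
The functions $u_{0,0}$, $u_{1,0}$ and $u_{1,1}$ have $1$, $2$ and $4$ nodal domains respectively. So the cases $k=1,2,4$ are Courant-sharp.

For $k=7$ and $k=9$, every eigenfunction satisfies $u(-x,-y)=-u(x,y)$. The map $(x,y)\mapsto(-x,-y)$ then exchanges the positive and the negative nodal domains. Thus $\mu(u)$ is even and cannot be equal to $k$.

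\section{Particular case $k=5$.}\label{s5}

The next proposition completes the proof of Theorem~\ref{thm:large}.

\begin{prop}\label{prop:5}
Let $0<h<+\infty$. A non-zero linear combination of $u_{2,0}$ and $u_{0,2}$ has at most four nodal domains.
\end{prop}

\begin{proof}
Consider the even function $g=u_2/u_0$ on $\overline I$. The Wronskian $u_0^2g'=u_2'u_0-u_2u_0'$ vanishes at $0$ by parity, and at $\frac\pi2$ by the Robin condition. Its derivative is $-(a_2^2-a_0^2)u_0u_2$. Since $2<a_2<3$, this derivative changes sign exactly once in $(0,\frac\pi2)$, from negative to positive. Hence $g'<0$ in $(0,\frac\pi2)$. In addition, $g(0)=1$, and \eqref{eq:ap} gives $g(\frac\pi2)=-\sin\theta_2/\sin\theta_0<-1$. Therefore
\begin{equation}\label{eq:g}
|g(y)|<-g(\tfrac\pi2)\qquad\text{for all }y\in I\,.
\end{equation}

We divide the given combination by the positive function $u_{0,0}$. After multiplying by a non-zero constant, and exchanging $x$ and $y$ if necessary, we are left with
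$$
v(x,y)=g(x)+\tau g(y)\,,\qquad|\tau|\leq1\,.
$$
Note that $v$ is decreasing in $|x|$.

Every point where $v>0$ is joined to the axis $x=0$ by a horizontal segment on which $v>0$. As $v(0,y)$ is monotone in $|y|$, the set $\{y\in I:v(0,y)>0\}$ has at most two components. So there are at most two positive nodal domains.

By \eqref{eq:g}, $v(\frac\pi2,y)<0$ for all $y\in I$. Take two points of $S\cap\{x\geq0\}$ where $v<0$. We can move both of them horizontally to the right, and then join them by a vertical segment close to the side $x=\frac\pi2$, without leaving $S\cap\{v<0\}$. The same holds in $S\cap\{x\leq0\}$ by symmetry. So there are at most two negative nodal domains.
\end{proof}

\begin{rem}
The proof also recovers the Dirichlet classification of \cite{Pl,BH}. For $h=+\infty$, we have $a_p=p+1$ and $\sigma=1$, Proposition~\ref{prop:P} follows by applying \eqref{eq:FK} directly to the nodal domains, and $g(x)=4\cos^2x-3$ is decreasing in $|x|$ and satisfies \eqref{eq:g}. The rest of the argument is unchanged.
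\end{rem}

\appendix

\section{The first Dirichlet eigenvalues.}\label{sA}

We list the eigenvalues $\lambda_k^D=m^2+n^2$ for $k\leq47$, with $1\leq m\leq n$. A pair with $m<n$ is counted twice. For $k\notin\{1,2,4,5,7,9\}$, the quotient $\lambda_k^D/k$ is at most $1.7$, except for $k=14$, where it equals $\frac{25}{14}$.

\begin{center}
\small
\begin{tabular}{|ccc|ccc|ccc|}
\hline
$(m,n)$&$\lambda_k^D$&$k$&$(m,n)$&$\lambda_k^D$&$k$&$(m,n)$&$\lambda_k^D$&$k$\\
\hline
(1,1)&2&1&(3,4)&25&14,15&(3,6)&45&29,30\\
(1,2)&5&2,3&(1,5)&26&16,17&(1,7), (5,5)&50&31--33\\
(2,2)&8&4&(2,5)&29&18,19&(4,6)&52&34,35\\
(1,3)&10&5,6&(4,4)&32&20&(2,7)&53&36,37\\
(2,3)&13&7,8&(3,5)&34&21,22&(3,7)&58&38,39\\
(1,4)&17&9,10&(1,6)&37&23,24&(5,6)&61&40,41\\
(3,3)&18&11&(2,6)&40&25,26&(1,8), (4,7)&65&42--45\\
(2,4)&20&12,13&(4,5)&41&27,28&(2,8)&68&46,47\\
\hline
\end{tabular}
\end{center}

\end{document}
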